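\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\bT}{\overline{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The exact order of dissatisfaction in perpetual voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In perpetual approval voting, $N$ agents make $T$ successive choices among $k$ options, and we want no agent to be dissatisfied often. Suppose that any $k$ or fewer agents lack a commonly approved option in at most $C$ rounds. Kozachinskiy, Shen, and Steifer used Kolmogorov complexity to show that dissatisfaction $T^{1-1/k}C^{1/k}(\ln N\cdot\ln C)^{O(1)}$ can be guaranteed, and left open whether an efficient rule can do so. For every fixed $k$, we determine the optimal guarantee up to a constant factor for all $N$, $T$, and $C$. It is of order
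\[
\min\Big\{T,\; T^{1-1/k}\big(C\ln(eCN^k/T)\big)^{1/k}\Big\}
\]
for $T\le C\binom Nk$, and its order does not change after that. The bound is attained by a deterministic polynomial-time rule that knows neither $T$ nor $C$. The lower bound holds even for randomized rules against ballots fixed in advance. We also determine the dependence on $k$ whenever the displayed quantity is at most $T/22$.
\end{abstract}

\section{Introduction}

A choir has to settle on a rehearsal evening every week. The singers cross out the evenings they cannot make, the conductor picks an evening, and whoever crossed it out misses the rehearsal. Next week's constraints may be completely different, and nobody knows them yet. The conductor would like to promise that no singer will miss many rehearsals over the season. How good can this promise be?

Repeated decisions of this kind were formalized by \citet{lackner} as \emph{perpetual voting}. Much of the subsequent work concerns proportional representation over time \citep{bulteau,lacknermaly,chandak}. The welfare of the worst-off agent was studied by \citet{ent24,ent25}. They showed that optimizing it is NP-hard and that, for the maximal number of disapproved outcomes, every online algorithm has competitive ratio $\Omega(\log N)$.

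No good promise is possible if two singers never have a free evening in common. For this reason \citet{kss} introduced the \emph{bounded conflicts} condition: with $k$ options, each group of at most $k$ agents may lack a commonly approved option in at most $C$ of the $T$ rounds. Under this condition they proved two upper bounds on the number of times an agent is dissatisfied:
\begin{equation}\label{eq_old}
T^{1-\frac1k}\,C^{\frac1k}\,(\ln N\cdot\ln C)^{W}
\qquad\text{and}\qquad
O\Big(T^{1-\frac1{k+1}}(Ck\ln N)^{\frac1{k+1}}\Big).
\end{equation}
Here $W$ is an unspecified constant depending on $k$. The first bound is their main theorem. Its proof extends an inequality of \citet{rz} for Kolmogorov complexity and gives no strategy faster than exhaustive search. The second bound is achieved by exponential weights. They also showed that the exponent $1-1/k$ of $T$ cannot be lowered, and left open whether any efficient rule reaches it. The case $k=2$, $C=1$ appears in \citet{shen} as an example of a combinatorial statement with no known direct proof. We are not aware of any later improvement of \eqref{eq_old}.

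\subsection{Our contribution}

We answer the following question.

\medskip\noindent
\textbf{Question:} \textit{What is the best guarantee on dissatisfaction under bounded conflicts, and can an efficient rule achieve it?}
\medskip

First, we show by an elementary argument that exponential weights, suitably tuned, guarantee dissatisfaction $O(T^{1-1/k}(C\ln N)^{1/k})$, with an absolute constant. This improves both bounds in \eqref{eq_old}: the factor $(\ln N\cdot\ln C)^W$ becomes $(\ln N)^{1/k}$, and the rule is efficient.

The factor $(\ln N)^{1/k}$ is still too large when $N$ is close to $(T/C)^{1/k}$. We find the correct logarithmic factor and prove a matching lower bound. For each fixed $k$, this settles the order of the optimal guarantee for all $N$, $T$, and $C$. The logarithm is the cost of not knowing the future, since it disappears when the ballots are known in advance.

Finally, we give a single polynomial-time rule that achieves the optimal order at all times, without being told $T$ or $C$.

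\section{Formal setting and contributions}

We use the model of \citet{kss}. Let $k\ge2$ and $N,T,C\ge1$ be integers. In each round $r=1,\ldots,T$, the Adversary announces sets $A_{r,1},\ldots,A_{r,k}\subseteq\{1,\ldots,N\}$, where $A_{r,\theta}$ consists of the agents who \emph{disapprove} option $\theta$. The Decision Maker then selects an option $\theta$, and the agents of $A_{r,\theta}$ are \emph{dissatisfied} in this round. The \emph{dissatisfaction} of an agent is the number of rounds in which it is dissatisfied. The Decision Maker wants to minimize the largest dissatisfaction.

A set of agents is \emph{in conflict} in round $r$ if it meets each of $A_{r,1},\ldots,A_{r,k}$. A tuple $(a_1,\ldots,a_k)$ of agents, not necessarily distinct, is in conflict in round $r$ if it belongs to $A_{r,1}\times\cdots\times A_{r,k}$. There are two ways to restrict the Adversary.
\begin{itemize}
\item In the \emph{subset game}, every set of at most $k$ agents is in conflict in at most $C$ rounds.
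\item In the \emph{tuple game}, every $k$-tuple of agents is in conflict in at most $C$ rounds.
\end{itemize}
The subset game is the $C$-conflict perpetual voting of \citet{kss}, and the tuple game is the variant for which they prove their main theorem. The entries of a tuple in conflict form a set in conflict, so every play of the subset game is also a play of the tuple game.

Call a round \emph{contested} if all the sets $A_{r,\theta}$ are non-empty. In any other round everybody can be satisfied. If $N<k$, the value of the subset game is exactly $\min\{T,C\}$: the set of all agents is in conflict in every contested round, and one agent may reject everything $C$ times. So in the subset game we assume $N\ge k$.

In a contested round some $k$-tuple is in conflict, and so is some $k$-element set if $N\ge k$. Hence the number of contested rounds is at most
\[
\bT=\min\Big\{T,\,C\tbinom Nk\Big\}\ \text{ in the subset game},\qquad
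\bT=\min\{T,\,CN^k\}\ \text{ in the tuple game}.
\]
In either game, put
\[
\Lambda=\ln\frac{eCN^k}{\bT}\ge1,\qquad
M=\Big(\frac{\bT}{C\Lambda}\Big)^{1/k},\qquad
F=\frac{\bT}{\max\{1,M\}}=\min\Big\{\bT,\ \bT^{\,1-\frac1k}(C\Lambda)^{\frac1k}\Big\}.
\]

Our upper bound uses the rule that \citet{kss} derived from the Exponential Weights Algorithm \citep{vovk,lw}. For a real $b\ge1$, the rule $\EW(b)$ gives every agent initial weight $1$ and multiplies it by $1+\frac1{8b}$ whenever the agent is dissatisfied. In each round it selects an option $\theta$ for which the total weight of $A_{r,\theta}$ is smallest, breaking ties arbitrarily. It takes $O(kN)$ arithmetic operations per round and satisfies everybody in uncontested rounds.

\begin{theorem}\label{thm_upper}
In both games, for all $k,N,T,C$, there is an explicit $b$ such that $\EW(b)$ guarantees dissatisfaction at most $30F$. In the subset game with $M\ge22$, there is an explicit $b$ such that $\EW(b)$ guarantees dissatisfaction at most $75F/k$.
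\end{theorem}

To compare this with \eqref{eq_old}, note that for $N\ge2$,
\begin{equation}\label{eq_simple}
F\le 2\,T^{1-1/k}(C\ln N)^{1/k}.
\end{equation}
Indeed, for $T<C$ this follows from $F\le T$. For $T\ge C$ we have $\Lambda\le1+k\ln N\le2k\ln N$, and $(2k)^{1/k}\le2$.

The next theorem shows that no strategy does essentially better.

\begin{theorem}\label{thm_lower}
For all $k,N,T,C$ and every strategy of the Decision Maker, possibly randomized, there is a legal sequence of ballots, fixed in advance, on which some agent has expected dissatisfaction at least $F/6$ in the tuple game, and at least $F/(6k)$ in the subset game.
\end{theorem}

\begin{corollary}\label{cor}
Let $V$ be the least dissatisfaction that the Decision Maker can guarantee.
\begin{enumerate}
\item In the tuple game, $F/6\le V\le30F$.
\item In the subset game, $F/(6k)\le V\le30F$. If $M\ge22$, then $F/(6k)\le V\le75F/k$.
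\item In the subset game with $k$ fixed, $V=o(T)$ if and only if $C\ln N=o(T)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two items combine Theorems \ref{thm_upper} and \ref{thm_lower}. The ``if'' part of the third follows from \eqref{eq_simple}. For the converse, suppose that $T=O(C\ln N)$ along a subsequence. Since $\binom Nk=\Omega(\ln N)$, we get $\bT=\Omega(T)$. Also $\Lambda\ge\max\{1,\ln(CN^k/T)\}=\Omega(\ln N)$. Thus $M=O(1)$ and $F=\Omega(T)$.
\end{proof}

For example, for fixed $k$ and $C\ln N\le T\le CN^{k-1}$, the value is $\Theta(T^{1-1/k}(C\ln N)^{1/k})$. So $1/k$ is the best possible exponent of $\ln N$.

\begin{remark}
We do not determine the dependence on $k$ in the subset game when $M<22$. There we only show that $V$ lies between $\bT/(132k)$ and $\bT$. Some condition is needed for the bound $O(F/k)$, because for $T\le C$ one agent can reject everything, and then $V=T=F$.
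\end{remark}

The parameter $b$ in Theorem \ref{thm_upper} depends on $T$ and $C$. As in Remark 1 of \citet{kss}, this dependence can be removed by restarts, but keeping the factor $\Lambda$ requires a suitable restart test.

\begin{theorem}\label{thm_adaptive}
There is a deterministic polynomial-time rule that is given neither $T$ nor $C$ and guarantees, simultaneously for all $T$ and $C$, dissatisfaction $O(F)$ in both games, and $O(F/k)$ in the subset game with $M\ge22$. The implied constants are absolute.
\end{theorem}

Lastly, we show that the factor $\Lambda^{1/k}$ is due entirely to the online nature of the problem.

\begin{prop}\label{prop_offline}
Given in advance the ballots of $T$ rounds in which every $k$-tuple is in conflict at most $C$ times, one can find in polynomial time decisions with dissatisfaction at most $k\,T^{1-1/k}C^{1/k}$.
\end{prop}
\begin{proof}
We use induction on $k$, starting from the trivial case $k=1$. Let $d=T^{1-1/k}C^{1/k}$. As long as some agent $a$ disapproves option $k$ in more than $d$ of the remaining rounds, remove all these rounds and call them a block. In the rounds left at the end, select option $k$. This costs each agent at most $d$.

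In a block we use only the options $1,\ldots,k-1$. If a $(k-1)$-tuple is in conflict for these options in a round of the block, then appending $a$ gives a $k$-tuple in conflict. So the induction hypothesis applies, and a block of $t>d$ rounds costs each agent at most
\[
(k-1)\,t\,(C/t)^{\frac1{k-1}}\le(k-1)\,t\,(C/d)^{\frac1{k-1}}=(k-1)\,t\,d/T.
\]
All blocks together cost at most $(k-1)d$.
\end{proof}

Applied to the contested rounds only, Proposition \ref{prop_offline} gives $k\,\bT^{\,1-1/k}C^{1/k}$. The remaining sections prove Theorems \ref{thm_upper}, \ref{thm_lower}, and \ref{thm_adaptive}, in this order.

\section{Proof of Theorem \ref{thm_upper}}

\citet{kss} bound the number of conflicts of a random tuple drawn from a fixed distribution, and apply this on time intervals so short that the weights barely change. We keep the random tuple and make two changes. First, we use the much longer intervals on which the \emph{total} weight doubles. Weights never decrease, so the weights at the end of such an interval dominate all earlier ones, and this one-sided comparison is enough. Second, we fix one entry of the tuple. This gives a bound for each agent separately, which is what lets us replace $\ln N$ by $\Lambda$.

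Fix a play. For a probability distribution $P$ on the agents and a real $m\ge1$, call round $r$ \emph{$(P,m)$-hard} if $P(A_{r,\theta})\ge1/m$ for every $\theta$. Let $B(m)$ be the maximum, over all distributions $P$ and agents $a$, of the number of $(P,m)$-hard rounds in which $a$ disapproves at least one option. The function $B$ is non-decreasing.

The following sampling estimate is needed only for the bound $75F/k$.

\begin{lemma}\label{lem_sample}
Let $0\le j\le m/2$, and consider any $j$ sets, each of $P$-probability at least $1/m$. Then $j$ independent samples from $P$ meet all these sets with probability at least $q_j=j!/m^j$.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $s$ be the number of the sets that contain the first sample, so that $\mathbb E s\ge j/m$. Condition on the first sample. If $s\ge1$, the other $j-1\ge j-s$ samples meet the remaining $j-s$ sets with probability at least $q_{j-s}$. Since $q_{i-1}/q_i=m/i\ge2$ for $1\le i\le j$, we have $q_{j-s}\ge2^{s-1}q_{j-1}\ge s\,q_{j-1}$. Thus, for every value of $s$, including $0$, the conditional probability of success is at least $s\,q_{j-1}$. Taking expectations gives at least $(j/m)\,q_{j-1}=q_j$.
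\end{proof}

\begin{lemma}\label{lem_hard}
In both games, $B(m)\le kCm^{k-1}$ for all $m\ge1$. In the subset game, $B(m)\le Cm^{k-1}/(k-1)!$ for all $m\ge2k$.
\end{lemma}
\begin{proof}
Fix $P$, an agent $a$, and an option $\theta$. Form a random $k$-tuple by putting $a$ in position $\theta$ and drawing the other entries independently from $P$. In every $(P,m)$-hard round with $a\in A_{r,\theta}$, this tuple is in conflict with probability at least $m^{-(k-1)}$. Its expected number of conflicts is at most $C$, so there are at most $Cm^{k-1}$ such rounds. Summing over $\theta$ proves the first bound.

For the second, consider the set formed by $a$ and $k-1$ independent samples from $P$. In a $(P,m)$-hard round in which $a$ lies in some $A_{r,\theta}$, this set is in conflict as soon as the samples meet the other $k-1$ sets. By Lemma \ref{lem_sample}, this has probability at least $(k-1)!/m^{k-1}$. Again, the expected number of conflicts is at most $C$.
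\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem_main}
Let $b\ge1$ and $1\le m\le N$, and suppose that $B(2m)\le b$ or $m=1$. Suppose that $\EW(b)$ is run, starting from unit weights, on an interval of the play that contains $t$ contested rounds. Then the dissatisfaction of every agent on this interval is at most
\[
9b\ln\frac{eN}{m}+\frac{2t}{m}.
\]
\end{lemma}
\begin{proof}
Uncontested rounds change nothing, so we delete them. The cases $m=1$ and $t=0$ are trivial, so assume $B(2m)\le b$ and $t\ge1$. Put $\varepsilon=1/(8b)$. Let \emph{phase} $h$ consist of the rounds at whose start the total weight lies in $[2^hN,2^{h+1}N)$. The total weight never decreases, and in one round it grows by a factor of at most $1+\varepsilon\le9/8$. Hence the rounds split into consecutive non-empty phases $0,1,\ldots,H-1$.

Fix a phase $h$ and write $Z=2^hN$. Call a round of this phase \emph{cheap} if the agents dissatisfied in it have total weight less than $Z/m$ at its start, and \emph{expensive} otherwise. Let $v_1,\ldots,v_N$ be the weights at the start of the last round of the phase, and let $P$ be the distribution proportional to them. Then $\sum_iv_i<2Z$, and at the start of every round of the phase the weight of agent $i$ is at most $v_i$.

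The rule selects a set of least weight. So in an expensive round \emph{all} the sets $A_{r,\theta}$ have weight at least $Z/m$, and therefore $P$-probability at least $1/(2m)$. Thus every expensive round of the phase is $(P,2m)$-hard, and we conclude:
\begin{equation}\label{eq_exp}
\text{every agent is dissatisfied in at most $b$ expensive rounds of each phase.}
\end{equation}

We now bound the number of phases. Each dissatisfaction of agent $i$ in phase $h$ adds at most $\varepsilon v_i$ to the total weight. By \eqref{eq_exp}, the expensive rounds of the phase add at most $\varepsilon b\sum_iv_i\le Z/4$ altogether. If $h<H-1$, the phase starts with total weight at most $9Z/8$ and ends with at least $2Z$. So its cheap rounds add at least $5Z/8$. Each of them adds less than $\varepsilon Z/m=Z/(8bm)$, so there are at least $5bm$ of them. Hence
\begin{equation}\label{eq_phases}
H-1\le\frac{t}{5bm}.
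\end{equation}

Finally, fix an agent and consider the last cheap round in which it is dissatisfied, if there is one. At the start of this round its weight is less than $2^{H-1}N/m$. Since $\ln(1+\varepsilon)\ge\varepsilon/(1+\varepsilon)\ge1/(9b)$, it was dissatisfied at most $9b\big(\ln(N/m)+(H-1)\ln2\big)$ times before this round. After this round, or throughout if there is no such round, it is dissatisfied only in expensive rounds. By \eqref{eq_exp}, that happens at most $bH$ times. In total, its dissatisfaction is at most
\[
9b\ln\frac Nm+1+b+(9\ln2+1)\,b\,(H-1)\le9b\ln\frac{eN}m+\frac{2t}m,
\]
where we used \eqref{eq_phases} and $9\ln2+1<10$.
\end{proof}

It remains to choose the parameters. For Theorem \ref{thm_upper} we need condition \eqref{eq_scale} below only at $x=m$. The general form is used for Theorem \ref{thm_adaptive}.

\begin{lemma}\label{lem_par}
Define $m$ and $b$ in one of the following two ways.
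\begin{itemize}
\item[(a)] In either game with $M\ge4$, let $m=M/4$ and $b=CM^{k-1}$.
\item[(b)] In the subset game with $M\ge22$, let $m=kM/22$ and $b=CM^{k-1}/k$.
\end{itemize}
Then $b\ge1$, $1\le m\le N$, and in every play
\begin{equation}\label{eq_scale}
B(2x)\le bx/m\qquad\text{for all real }x\in[1,m].
\end{equation}
In case (a), $b\ln(eN/m)\le2.4F$ and $\bT/m=4F$. In case (b), $b\ln(eN/m)\le3.4F/k$ and $\bT/m=22F/k$.
\end{lemma}
\begin{proof}
In both cases $b\ge1$, $m\ge1$, and $F=\bT/M=CM^{k-1}\Lambda$. This gives the values of $\bT/m$. By the definitions of $M$ and $\Lambda$,
\[
k\ln(N/M)=\Lambda-1+\ln\Lambda\in[0,\,2(\Lambda-1)].
\]
Hence $M\le N$ and, as $k\ge2$, $\ln(eN/M)\le\Lambda$.

(a) We have $m\le N$ and $\ln(eN/m)\le\Lambda+\ln4\le2.4\Lambda$. For $1\le x\le m$, Lemma \ref{lem_hard} and $k\le2^{k-1}$ give
\[
B(2x)\le kC(M/2)^{k-1}(x/m)^{k-1}\le bx/m.
\]

(b) Since $M^k\le\bT/C\le\binom Nk\le(eN/k)^k$, we have $m\le N$. Also $m\ge k$ and $\ln(eN/m)\le\Lambda+\ln11\le3.4\Lambda$. For $k\le x\le m$ we apply Lemma \ref{lem_hard} with the inequalities $(k-1)!\ge(k/e)^{k-1}$, $2e/22\le1/4$, and $4^{k-1}\ge k^2$:
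\[
B(2x)\le C\Big(\frac{2ex}{k}\Big)^{k-1}\le C\Big(\frac M4\Big)^{k-1}\frac xm\le\frac bk\cdot\frac xm.
\]
For $1\le x<k$ it follows that $B(2x)\le B(2k)\le b/m\le bx/m$.
\end{proof}

We can now finish the proof of Theorem \ref{thm_upper}. If $M<4$, any $b\ge1$ works, since dissatisfaction is at most $\bT\le4F$. Otherwise, take $m$ and $b$ from Lemma \ref{lem_par} and apply Lemma \ref{lem_main} with $t\le\bT$. Case (a) gives $(9\cdot2.4+8)F\le30F$, and case (b) gives $(9\cdot3.4+44)F/k\le75F/k$. \qed

\section{Proof of Theorem \ref{thm_lower}}

The example in Proposition 1 of \citet{kss} runs through all possible conflicts among a number of agents, after which these agents are of no further use to the Adversary. We play a similar example between two halves of the population and then discard one half at random. The surviving agents have accumulated dissatisfaction but have never been in conflict among themselves, so we can start again. Repeated halving is a standard device in online lower bounds; see, for instance, \citet{anr}.

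We treat both games together. Let $\kappa=1$ in the tuple game and $\kappa=k$ in the subset game. Put
\[
\mu=\max\{1,M\},\qquad g=\lceil2\kappa\mu\rceil\le3\kappa\mu.
\]
Since $F=\bT/\mu$, it suffices to force expected dissatisfaction $\bT/(2g)$. The Adversary uses the first $\bT$ rounds, after which everybody approves everything.

Suppose we are given a family of disjoint non-empty groups of agents. In the tuple game, a \emph{pattern} is any $k$-tuple $(G_1,\ldots,G_k)$ of groups, with repetitions allowed. In the subset game, the patterns are the $k$-element subfamilies, each listed in one fixed order as $(G_1,\ldots,G_k)$. To \emph{play} a pattern is to announce $A_{r,\theta}=G_\theta$ for all $\theta$.

A tuple in conflict in such a round has its $\theta$-th entry in $G_\theta$. In the subset game, a set of at most $k$ agents in conflict consists of exactly one agent from each $G_\theta$. In both games, therefore, a given tuple or set is in conflict for at most one pattern of the family.

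\paragraph{Case 1: $N<2g$.}
Let the groups be the $N$ single agents. There are $N^k$ patterns in the tuple game and $\binom Nk$ in the subset game. Play each of them $C$ times, stopping after $\bT$ rounds. This is legal, and somebody is dissatisfied in each of these rounds. So some agent has expected dissatisfaction at least $\bT/N\ge\bT/(2g)$.

\paragraph{Case 2: $N\ge2g$.}
Let $\ell=\lfloor\log_2(N/g)\rfloor\ge1$. Name $2^\ell g$ of the agents by the pairs $(u,x)\in\{0,1\}^\ell\times\{1,\ldots,g\}$, and let all other agents always approve everything. Draw a \emph{target} $(u^*,x^*)$ uniformly at random among the named agents.

The play has stages $j=1,\ldots,\ell$. Stage $j$ uses the $2g$ groups
\[
G^j_{c,x}=\{(u,x): u_1\ldots u_{j-1}=u^*_1\ldots u^*_{j-1},\ u_j=c\},\qquad c\in\{0,1\},\quad 1\le x\le g.
\]
Call a pattern \emph{mixed} if it contains a group with $c=0$ and a group with $c=1$. In stage $j$, the Adversary plays every mixed pattern $C$ times. The order is specified in terms of the labels $(c,x)$ and does not depend on the target. The Adversary stops once $\bT$ rounds have been played in total.

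\emph{The play is legal.} Take a tuple, or in the subset game a set of at most $k$ agents, that is in conflict during stage $j$. The strings $u$ of its members agree in the first $j-1$ positions and do not all agree in position $j$. So $j$ is determined by the tuple or set. Within stage $j$ it is in conflict for only one pattern, and hence at most $C$ times.

\emph{The stages provide at least $\bT$ rounds.} In the tuple game, the number of mixed patterns in a stage is $(2g)^k-2g^k\ge\frac12(2g)^k$. In the subset game, it is $\binom{2g}k-2\binom gk\ge\frac12\binom{2g}k\ge\frac12(2g/k)^k$. In both games it is at least $\frac12(4\mu)^k$. Next,
\[
\bT\le C\mu^k\big(1+k\ln(N/\mu)\big).
\]
If $\bT\le C\mu^k$, this holds because $N\ge\mu$. Otherwise $\Lambda\le1+k\ln(N/\mu)$, and it follows from $\bT=CM^k\Lambda$. Finally, $N<2^{\ell+1}g\le6k\mu2^\ell$, so $\ln(N/\mu)\le\ell\,(2.5+\ln k)$. Therefore
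\[
1+k\ln(N/\mu)\le\ell k(3+\ln k)\le\ell k(k+2)\le\ell\,4^k/2.
\]
Thus $\bT\le\ell C\cdot\frac12(4\mu)^k$, as required.

\emph{The target is often dissatisfied.} Consider a round of stage $j$. The ballots up to and including this round depend only on $u^*_1,\ldots,u^*_{j-1}$. Hence the label $(c,x)$ of the group that the Decision Maker dissatisfies is a function of these bits and of the Decision Maker's own randomness. The target belongs to the group with label $(u^*_j,x^*)$, which is uniform over the $2g$ labels and independent of both. So the target is dissatisfied with probability exactly $1/(2g)$, and its expected dissatisfaction is $\bT/(2g)$. Fixing a value of the target for which the conditional expectation is at least $\bT/(2g)$ gives the required agent and sequence of ballots. \qed

\section{Proof of Theorem \ref{thm_adaptive}}

The rule works in \emph{epochs} with parameters $b=1,2,4,\ldots$. At the start of an epoch it resets all weights to $1$, and then it runs $\EW(b)$. After the $t$-th contested round of the epoch, it ends the epoch if some weight exceeds
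\[
(3+Nb/t)^6.
\]
An epoch can end only when $(1+\frac1{8b})^t>3^6$, which requires $t>8b$. So $b\le T$ during the first $T$ rounds. All weights and thresholds are therefore rationals of polynomial bit length, and the rule runs in polynomial time.

Fix $T$ and $C$, and restrict attention to the first $T$ rounds of the play.

\begin{lemma}\label{lem_epoch}
Consider the epoch with parameter $b$. Let $1\le x\le N$ satisfy $B(2x)\le b$ or $x=1$, and put $\lambda=\ln(eN/x)$. Then:
\begin{itemize}
\item[(i)] the epoch does not end while $t\le bx\lambda$;
\item[(ii)] every agent is dissatisfied at most $76b\lambda$ times in the epoch.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $t\le bx\lambda$. By Lemma \ref{lem_main}, every agent has been dissatisfied at most $11b\lambda$ times in the epoch, so every weight is at most $e^{11\lambda/8}$. On the other hand, $e^{\lambda/2-1}\ge\lambda/2$ gives
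\[
\frac{Nb}t\ge\frac N{x\lambda}=\frac{e^{\lambda-1}}\lambda\ge\frac{e^{\lambda/2}}2.
\]
Since $(3+z/2)^2\ge z$ for $z\ge0$, the threshold is at least $e^{3\lambda/2}>e^{11\lambda/8}$.

(ii) Consider all contested rounds of the epoch except the last, and let $t$ be their number. If $t\le bx$, Lemma \ref{lem_main} bounds the dissatisfaction in these rounds by $11b\lambda$. If $t>bx$, we use the fact that the epoch did not end after the $t$-th of them. At that moment all weights were at most $(3+N/x)^6\le(4N/x)^6$, so the dissatisfaction was at most $9b\cdot6\ln(4N/x)\le75b\lambda$. The last round adds at most $1\le b\lambda$.
\end{proof}

If $M<4$, the dissatisfaction is at most $\bT\le4F$. Otherwise, let $m$ and $b_0$ be the parameters from Lemma \ref{lem_par}, using case (b) when it applies and case (a) when it does not. Put
\[
\lambda=\ln\frac{eN}m,\qquad\beta=\max\Big\{b_0,\ \frac{\bT}{m\lambda}\Big\}.
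\]
By that lemma, $\beta\lambda\le4F$ in case (a) and $\beta\lambda\le22F/k$ in case (b). So it suffices to bound the dissatisfaction by $O(\beta\lambda)$.

An epoch with $b\ge\beta$ satisfies $B(2m)\le b_0\le b$ and $t\le\bT\le bm\lambda$. By Lemma \ref{lem_epoch}(i) with $x=m$, it does not end. Hence all epochs have $b<2\beta$.

For the epoch with parameter $b$, let $x=\max\{1,\ m\min\{1,b/\beta\}\}$. Either $x=1$, or \eqref{eq_scale} gives $B(2x)\le b_0x/m\le b$. Moreover,
\[
\ln(eN/x)\le\lambda+\max\{0,\ln(\beta/b)\}\le\lambda+\sqrt{\beta/b}.
\]
We apply Lemma \ref{lem_epoch}(ii) to each epoch and sum over the powers of two $b<2\beta$. The dissatisfaction of every agent is at most
\[
76\sum_b\big(b\lambda+\sqrt{b\beta}\big)\le76\,(4\beta\lambda+5\beta)=O(\beta\lambda).
\]
This proves Theorem \ref{thm_adaptive}. \qed

\end{document}
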